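\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\de}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
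\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Prescribed orders of growth in geometric discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a planar convex body $C$, let $\Delta_C(N)$ be the least mean square discrepancy of $N$ points in the torus with respect to the translated and dilated copies of $C$. The orders $\log N$ and $N^\alpha$ with $\alpha\in[2/5,1/2]$ are known to occur. Beretti recently showed that $\Delta_C$ may oscillate between $\log N$ and $N^{1/2}$, or among exponents in $(2/5,1/2)$, with arbitrarily small losses and along sparse windows of integers. We prescribe $\Delta_C(N)$ up to constants and for all $N$. Every non-decreasing function $f(N)\gtrsim\log^2N$ with $f(N)/N^{1/2}$ non-increasing is the order of some body, and so is every regular function between $\log N$ and $\log^2N$. In particular, every power $N^\alpha$ with $\alpha\in(0,1/2]$ occurs, and so do oscillations along any sequence of exponents in $[0,1/2]$. Conversely, we prove that $\Delta_C$ is always increasing up to a constant, and that a body which attains the order $\log N$ or $N^{1/2}$ along a subsequence has that order for all $N$.
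\end{abstract}

\tableofcontents

\section{Introduction}

Let $\T^2=\R^2/\Z^2$. A planar convex body is a compact convex subset of $\R^2$ with interior points. The periodization of its indicator function is
\[
\mathfrak{P}\{\one_C\}(\bx)=\sum_{\mathbf{n}\in\Z^2}\one_C(\bx+\mathbf{n}).
\]
Since the work of Roth~\cite{Ro}, a central problem in irregularities of distribution has been to find how well $N$ points can imitate the Lebesgue measure on a family of test sets. Here the family consists of the homothetic copies of one body.

\begin{defn}
Let $C$ be a planar convex body and let $\cP$ be a configuration of $N$ points in $\T^2$, repetitions being allowed. The \emph{discrepancy} and the \emph{homothetic quadratic discrepancy} (\textit{h.q.d.}) of $\cP$ are
\[
\D(\cP,C)=\sum_{\bp\in\cP}\mathfrak{P}\{\one_C\}(\bp)-N|C|,\qquad
\D_2(\cP,C)=\int_0^1\!\int_{\T^2}|\D(\cP,\btau+\delta C)|^2\de\btau\de\delta.
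\]
The \emph{optimal h.q.d.} is $\Delta_C(N)=\inf_{\#\cP=N}\D_2(\cP,C)$.
\end{defn}

We write $a\lesssim b$ if $a\le cb$ for a positive constant $c$, and $a\approx b$ if also $b\lesssim a$. Subscripts list the objects on which $c$ may depend. Throughout, $N\ge2$ is an integer and $\log_+x=\max\{\log x,0\}$.

We ask which functions of $N$ occur as the order of $\Delta_C$. For polygons, the lower bound of Beck~\cite{Beck} is matched by a construction of Beck and Chen~\cite{BC}.

\begin{thm}[Beck--Chen]\label{BC}
If $C$ is a convex polygon, then $\Delta_C(N)\approx_C\log N$.
\end{thm}

Curved boundaries were studied by Brandolini and Travaglini~\cite{BT}. We quote their results in the form recorded in~\cite{Be2}.

\begin{thm}[Brandolini--Travaglini]\label{BT}
If $\partial C$ is $\mathcal{C}^2$, then $\Delta_C(N)\approx_CN^{1/2}$. For each $\alpha\in[2/5,1/2)$, some planar convex body satisfies $\Delta_C(N)\approx_\alpha N^\alpha$.
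\end{thm}

They also proved that $\Delta_C(N)\gtrsim_CN^{2/5}$ whenever $\partial C$ is piecewise $\mathcal{C}^2$ and $C$ is not a polygon. The same exponent arises for averages over small intervals of rotations~\cite{Be1}, and a higher-dimensional analogue is given in~\cite{BBM}. The work closest to ours is~\cite[Thms.~1.5 and~1.6]{Be2}, which shows that a single order need not exist.

\begin{thm}[Beretti]\label{Ber}
Let $\{\alpha_i\}_{i\in\N}$ be contained either in $\{0,1/2\}$ or in $(2/5,1/2)$. Let $\varepsilon_i>0$ be small and let $q_i\in\N$. There are a planar convex body $C$ and an increasing sequence $\{N_i\}_{i\in\N}$ such that
\[
H_i(N)^{1-\varepsilon_i}\le\Delta_C(N)\le H_i(N)^{1+\varepsilon_i}\quad\text{for}\quad N\in[N_i,N_i+q_i],
\]
where $H_i(N)=N^{\alpha_i}$ if $\alpha_i>0$ and $H_i(N)=\log N$ if $\alpha_i=0$.
\end{thm}

We know of no earlier body with an exact order strictly between $\log N$ and $N^{2/5}$. Our main result covers this range, has no loss in the exponent, and holds for every $N$.

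\begin{thm}\label{main1}
Let $f\colon[1,\infty)\to(0,\infty)$ and $\eta\colon(0,\infty)\to(0,\infty)$ be non-decreasing, with $f(t)/t^{1/2}$ and $\eta(t)/t$ non-increasing. There is a centrally symmetric planar convex body $C$ such that, for every $N\ge2$,
\begin{equation}\label{formula}
\Delta_C(N)\approx_{f,\eta}f(N)+\int_1^N\sqrt{f(t)}\,\frac{\mathrm{d}t}{t}+\eta(\log N)\log N.
\end{equation}
\end{thm}

The integral is at most $\sqrt{f(N)}\log N$. Taking $\eta\equiv1$, we therefore get
\begin{equation}\label{high}
\Delta_C(N)\approx_f f(N)\quad\text{whenever}\quad f(N)\gtrsim_f\log^2N,
\end{equation}
however irregular $f$ may be. Taking $f\equiv1$, we get the order $\eta(\log N)\log N$. For regular functions, these two cases answer the question completely.

\begin{cor}\label{cor}
Let $g\colon[2,\infty)\to(0,\infty)$ be such that $g(t)/\log t$, $g(t)/\log^2t$ and $g(t)/t^{1/2}$ are eventually monotone. A planar convex body with $\Delta_C(N)\approx_g g(N)$ exists if and only if
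\[
\log N\lesssim_g g(N)\lesssim_g N^{1/2}.
\]
In particular, the orders $N^\alpha$ with $\alpha\in(0,1/2]$ and $\log^\beta N$ with $\beta\ge1$ all occur.
\end{cor}

Irregular choices of $f$ give the following strengthening of Theorem~\ref{Ber}.

\begin{thm}\label{main2}
Let $\{\alpha_i\}_{i\in\N}\subset[0,1/2]$. Let $Q\colon\N\to\N$ satisfy $Q(N)\ge N$, and let $\omega\colon\N\to[1,\infty)$ tend to infinity. There are a planar convex body $C$ and an increasing sequence $\{N_i\}_{i\in\N}$ such that, for every $i$ and every $N\in[N_i,Q(N_i)]$,
\[
\begin{cases}
\Delta_C(N)\approx_CN^{\alpha_i}&\text{if }0<\alpha_i<1/2,\\
\log N\lesssim_C\Delta_C(N)\lesssim_C\omega(N)\log N&\text{if }\alpha_i=0,\\
N^{1/2}/\omega(N)\lesssim_C\Delta_C(N)\lesssim_CN^{1/2}&\text{if }\alpha_i=1/2.
\end{cases}
\]
The implicit constants do not depend on $i$.
\end{thm}

Our last result gives restrictions that hold for every body. Let $\A=\R/\pi\Z$ be the set of directions. Let $\mu_C$ be the image of the arc length on $\partial C$ under the map that sends a point to its normal direction in $\A$; this map is defined almost everywhere.

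\begin{thm}\label{main3}
Let $C$ be a planar convex body. Then $\log N\lesssim_C\Delta_C(N)\lesssim_CN^{1/2}$, and the following hold.
\begin{enumerate}[label=\textnormal{\roman*)}]
\item If $N\le N'$, then $\Delta_C(N)\lesssim_C\Delta_C(N')\lesssim_C(N'/N)\,\Delta_C(N)$.
\item If $C$ is not a polygon, then $\Delta_C(N)/\log N\to\infty$.
\item If $\mu_C\ge c\de\theta$ for some $c>0$, then $\Delta_C(N)\approx_CN^{1/2}$. Otherwise, $\Delta_C(N)/N^{1/2}\to0$.
\end{enumerate}
\end{thm}

By i), the monotonicity of $f$ in \eqref{high} is necessary up to constants. By ii) and iii), the factor $\omega$ cannot be removed from Theorem~\ref{main2}. The two general bounds are known (see \cite{Beck} and \cite{Be2}), and the first half of iii) is essentially \cite[Thm.~11]{BT}; our arguments reprove them along the way. Part ii) should be compared with the bounds in \cite{Beck}, which involve approximation by inscribed polygons. We do not characterise all irregular orders. In particular, we do not know whether $N'/N$ can be replaced by $(N'/N)^{1/2}$ in i).

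The idea of the construction is as follows. Take a polygon of perimeter $r$ with $n$ normal directions that are evenly spread and poorly approximated by rational ones. It behaves like a disc, contributing $rN^{1/2}$, until this quantity reaches $n^2$. From then on it contributes $n^2$ plus a logarithmic term. Square grids are optimal for all these polygons at once, so a Minkowski sum of them can follow a given function.

Several tools are borrowed. The lower bounds superpose rectangles in the Cassels--Montgomery lemma, as in \cite[Ch.~6]{Mo} and \cite{BT,Be1,Be2}. Badly approximable directions were introduced into the subject by Davenport~\cite{Da}, and were used for infinite sets of directions by Bilyk, Ma, Pipher and Spencer~\cite{BMPS}.

Section~\ref{S2} contains the construction, followed by the lower bound, the upper bound, and the proofs of Corollary~\ref{cor} and Theorem~\ref{main2}. Section~\ref{S3} proves Theorem~\ref{main3}. Three auxiliary lemmas are proved in the Appendix.

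\section{Bodies with a prescribed discrepancy}\label{S2}

Write $\bu(\theta)=(\cos\theta,\sin\theta)$ and
\[
\widehat{\one}_C(\bxi)=\int_Ce^{-2\pi i\bx\cdot\bxi}\de\bx,\qquad
w_C(\bxi)=\int_0^1|\widehat{\one}_{\delta C}(\bxi)|^2\de\delta,\qquad
S_\cP(\bm)=\sum_{\bp\in\cP}e^{2\pi i\bp\cdot\bm}.
\]
Parseval's identity in the variable $\btau$ gives
\begin{equation}\label{Pars}
\D_2(\cP,C)=\sum_{\bm\in\Z^2\setminus\{\mathbf0\}}w_C(\bm)\,|S_\cP(\bm)|^2.
\end{equation}
We first express $w_C$ through $\mu_C$. Let $\|\theta-\phi\|\in[0,\pi/2]$ be the distance in $\A$, let $I(\theta,\psi)=\{\phi\in\A:\|\theta-\phi\|\le\psi\}$, and let $\arg\bxi\in\A$ be the direction of $\bxi\ne\mathbf0$.

\begin{defn}
For a finite measure $\mu$ on $\A$, $\theta\in\A$, $\lambda>0$ and $\bxi\ne\mathbf0$, put
\[
\Gamma_\mu(\theta,\lambda)=\sup_{\psi>0}\min\Big\{\mu(I(\theta,\psi)),\frac\lambda\psi\Big\},\qquad
W_\mu(\bxi)=|\bxi|^{-2}\,\Gamma_\mu\big(\arg\bxi,|\bxi|^{-1}\big)^2.
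\]
\end{defn}

Both quantities increase with $\mu$. For $t\ge1$ we have $W_{t\mu}\le t^2W_\mu$ and $\Gamma_\mu(\theta,\lambda)\le\Gamma_\mu(\theta,t\lambda)\le t\Gamma_\mu(\theta,\lambda)$. Hence
\begin{equation}\label{scal}
t^{-4}W_\mu(\bxi)\le W_\mu(t\bxi)\le t^{-2}W_\mu(\bxi)\qquad(t\ge1).
\end{equation}
One term in the minimum increases with $\psi$ and the other decreases, so
\begin{equation}\label{max}
\Gamma_\mu(\theta,\lambda)\le\max\{\mu(I(\theta,\psi)),\lambda/\psi\}\quad\text{for every }\psi>0.
\end{equation}

The next lemma, proved in the Appendix, recasts the chord estimates of \cite{Po,BT,Be1}.

\begin{lem}\label{Four}
Let $C$ be a planar convex body.
\begin{enumerate}[label=\textnormal{\roman*)}]
\item For $\bxi\ne\mathbf0$, we have $|\widehat{\one}_C(\bxi)|^2\lesssim W_{\mu_C}(\bxi)$ with an absolute constant.
\item For $|\bxi|\ge1$, we have $w_C(\bxi)\approx_CW_{\mu_C}(\bxi)$.
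\end{enumerate}
\end{lem}

\subsection{Geometric construction}\label{Geo}

The normals of our body come from the following lemma, proved in the Appendix.

\begin{lem}\label{Dio}
Let $J\subset\A$ be a closed arc of length $\varepsilon\in(0,1]$. The middle three fifths of $J$ contain a direction $\theta$ such that
\[
\|\theta-\arg\bm\|\ge\tfrac1{100}\min\{\varepsilon,|\bm|^{-2}\}\quad\text{for every }\bm\in\Z^2\setminus\{\mathbf0\}.
\]
\end{lem}

We use it in two ways. First, for an integer $n\ge4$, cut $\A$ into $n$ equal arcs and apply the lemma to each. This gives a set $E_n$ of $n$ directions, at mutual distance at least $2\pi/(5n)>1/n$, such that
\begin{equation}\label{En}
\|\theta-\arg\bm\|\ge\tfrac1{100}\min\{n^{-1},|\bm|^{-2}\}\qquad(\theta\in E_n,\ \bm\ne\mathbf0).
\end{equation}
Let $\sigma_n$ be the uniform probability measure on $E_n$. The arc $I(\theta,\psi)$ meets $E_n$ whenever $\psi\ge\pi/n$. Counting points, we find
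\begin{equation}\label{sig}
\sigma_n(I(\theta,\psi))\approx\min\{1,\psi\}+1/n\quad\text{if}\quad I(\theta,\psi)\cap E_n\ne\varnothing.
\end{equation}

Second, let $\theta_*$ be given by the lemma with $\varepsilon=1$. For $j\ge1$, let $\theta_j$ be given by the lemma in the arc $\theta_*+[4^{-j},2\cdot4^{-j}]$. Then $\theta_1,\dots,\theta_s$ are $4^{-s}$-separated, and
\begin{equation}\label{thj}
\|\theta_j-\arg\bm\|\ge|\bm|^{-2}/40000\qquad(j\ge1,\ \bm\ne\mathbf0).
\end{equation}
Indeed, if $4^{-j}\le|\bm|^{-2}/400$, this follows from the bound for $\theta_*$ and the triangle inequality. Otherwise it follows from the bound for $\theta_j$.

Now let $f$ and $\eta$ be as in Theorem~\ref{main1}; the hypotheses force both to be continuous. If $f(t)/t^{1/2}$ has a positive limit, the right side of \eqref{formula} has order $N^{1/2}$, and a disc will do by Theorem~\ref{BT}. So assume that the limit is zero. Normalise so that $f(1)=16$ and $\eta(1)=1$, and put $F(M)=f(M^2)$. Then $F$ is non-decreasing and $F(M)/M$ decreases to zero. We discretise $F$ in a way that is standard in interpolation theory (see \cite{BK}). The proof is in the Appendix.

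\begin{lem}\label{Disc}
There is a finite or infinite sequence $1=M_0<M_1<\cdots$ such that the numbers $r_k=F(M_k)/M_k$ and $n_k=\lceil F(M_k)^{1/2}\rceil$ satisfy $n_0=4$, $n_{k+1}\ge2n_k$, $r_{k+1}\le r_k/16$ and, for every $M\ge1$,
\begin{gather}
F(M)/16\le\max_k\min\{r_kM,n_k^2\}\le\sum_k\min\{r_kM,n_k^2\}\lesssim F(M),\label{d1}\\
F(M)+\sum_kn_k\log_+\frac M{M_k}\approx F(M)+\int_1^M\sqrt{F(t)}\,\frac{\mathrm{d}t}t.\label{d2}
\end{gather}
\end{lem}

Since $F(M_k)\le n_k^2\le2F(M_k)$, we also have
\begin{equation}\label{d3}
\frac M{2M_k}\le\frac{r_kM}{n_k^2}\le\frac M{M_k}.
\end{equation}
To discretise $\eta$, for each integer $j$ in $\eta([1,\infty))$ let $t_j$ be the least $t\ge1$ with $\eta(t)=j$. As $\eta(t)/t$ is non-increasing, we have $t_j\ge j$ and $t_{j+1}\ge t_j(j+1)/j\ge t_j+1$. For $T\ge1$, exactly $\lfloor\eta(T)\rfloor$ of the $t_j$ are at most $T$.

Let $\mu_{\rm D}(\theta)$ be the unit mass at $\theta$, and define
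\begin{equation}\label{mu}
\mu=\sum_kr_k\,\sigma_{n_k}+\sum_j2^{-t_j}\mu_{\rm D}(\theta_j).
\end{equation}
This is a finite atomic measure with at least four atoms. To an atom of mass $a$ at $\theta$, attach the segment of length $a/2$ that is centred at the origin and orthogonal to $\bu(\theta)$. Let $C$ be the Minkowski sum of all these segments. It is a centrally symmetric convex body. In the plane, the surface area measure is additive under Minkowski sums and weakly continuous (see \cite{Sch}), so $\mu_C=\mu$.

From now on $M=N^{1/2}$ and $T=\log_2M$. Changing variables in the integral, we see that Theorem~\ref{main1} amounts to
\begin{equation}\label{goal}
\Delta_C(N)\approx_CF(M)+\sum_kn_k\log_+\frac M{M_k}+T\eta(T).
\end{equation}
We shall see in \eqref{one} that $\Delta_C(N)$ is positive, so it is enough to consider $T\ge8$.

\subsection{Lower bound}

We recall the lemma of Cassels~\cite{Ca} and Montgomery~\cite{Mo}, with the short proof from \cite[Lem.~26]{BT}.

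\begin{lem}[Cassels--Montgomery]\label{CM}
If $R$ is an origin-symmetric convex body with $|R|\ge8N$ and $\#\cP=N$, then
\[
\sum_{\bm\in R\cap\Z^2\setminus\{\mathbf0\}}|S_\cP(\bm)|^2\ge N^2.
\]
\end{lem}
\begin{proof}
By averaging, some translate of $R/2$ contains a set $Z$ of at least $2N$ integer points. The function $P(\bx)=(\#Z)^{-1}|\sum_{\bm\in Z}e^{2\pi i\bm\cdot\bx}|^2$ is non-negative. Its Fourier coefficients lie in $[0,1]$ and vanish outside $R$. Hence
\[
\sum_{\bm\in R\cap\Z^2}|S_\cP(\bm)|^2\ge\sum_{\bp,\bp'\in\cP}P(\bp-\bp')\ge NP(\mathbf0)\ge2N^2.
\]
The term $\bm=\mathbf0$ equals $N^2$.
\end{proof}

The next proposition holds for every body. Its second part allows all eccentricities of rectangles to be used together without loss.

\begin{prop}\label{Low}
Let $C$ be any planar convex body, $\mu=\mu_C$ and $M=N^{1/2}$.
\begin{enumerate}[label=\textnormal{\roman*)}]
\item We have $\Delta_C(N)\gtrsim_CN\inf_\theta\Gamma_\mu(\theta,1/M)^2$.
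\item For each integer $s\ge0$, let $A_s\subset\A$ be a possibly empty $4^{-s}$-separated set such that $\mu(I(\theta,4^{-s}))\ge2^s/M$ for all $\theta\in A_s$. Then $\Delta_C(N)\gtrsim_C\sum_s\#A_s$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{Pars} and Lemma~\ref{Four}, it suffices to bound $\sum_{\bm\ne\mathbf0}W_\mu(\bm)|S_\cP(\bm)|^2$ from below.

i) For $0<|\bm|\le2M$, \eqref{scal} gives $W_\mu(\bm)\ge(16N)^{-1}\Gamma_\mu(\arg\bm,1/M)^2$. Apply Lemma~\ref{CM} to the disc of radius $2M$.

ii) Only finitely many $A_s$ are non-empty, because $\mu$ is finite. For $\theta\in A_s$, consider the rectangle
\[
R_{s,\theta}=\big\{\bxi:|\bxi\cdot\bu(\theta)|\le2^{s+1}M,\ |\bxi\cdot\bu(\theta+\pi/2)|\le2^{-s}M\big\},
\]
whose area is $8N$. Fix $\bxi\ne\mathbf0$ and put $z_s=2^sM/|\bxi|$. If $\bxi\in R_{s,\theta}$, then
\[
z_s\ge\frac13\quad\text{and}\quad\|\arg\bxi-\theta\|\le\frac\pi2\cdot\frac{2^{-s}M}{|\bxi|}\le2z_s4^{-s}.
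\]
This has two consequences. First, for this $s$, the point $\bxi$ lies in at most $4z_s+1\le7z_s$ rectangles. Second, $I(\theta,4^{-s})\subset I(\arg\bxi,5z_s4^{-s})$, and so
\[
\Gamma_\mu(\arg\bxi,|\bxi|^{-1})\ge\min\Big\{\frac{2^s}M,\frac{4^s}{5z_s|\bxi|}\Big\}=\frac{2^s}{5M},\quad\text{that is,}\quad N^2W_\mu(\bxi)\ge\frac{z_s^2}{25}.
\]
Suppose that $\bxi$ lies in some rectangle, and let $s^*$ be the largest index $s$ for which this happens. Then
\[
\sum_s\sum_{\theta\in A_s}\one_{R_{s,\theta}}(\bxi)\le7\sum_{s\le s^*}z_s\le14z_{s^*}\le42z_{s^*}^2\le1050\,N^2W_\mu(\bxi).
\]
Take $\bxi=\bm$, multiply by $|S_\cP(\bm)|^2$, sum over $\bm\ne\mathbf0$, and apply Lemma~\ref{CM} to each rectangle.
\end{proof}

Taking $\psi=\pi/2$ shows that $\Gamma_\mu(\theta,\lambda)\ge\min\{\mu(\A),2\lambda/\pi\}$. Hence i) gives, for every body,
\begin{equation}\label{one}
\Delta_C(N)\gtrsim_C1.
\end{equation}
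We return to the body defined by \eqref{mu}, and bound $\Delta_C(N)$ from below by each term of \eqref{goal}.

\medskip\noindent\emph{The first term.} By \eqref{d1}, some $k$ satisfies $\min\{r_kM,n_k^2\}\ge F(M)/16\ge1$. Put $\psi=\pi\max\{(r_kM)^{-1/2},1/n_k\}$, so that $\pi/n_k\le\psi\le\pi$. By \eqref{sig}, every $\theta$ satisfies
\[
\mu(I(\theta,\psi))\gtrsim r_k\psi\ge\frac1{M\psi}.
\]
Thus $\Gamma_\mu(\theta,1/M)\gtrsim1/(M\psi)$, and Proposition~\ref{Low}~i) gives $\Delta_C(N)\gtrsim_C\psi^{-2}\gtrsim F(M)$.

\medskip\noindent\emph{The second term.} Call $k$ \emph{active at} $s$ if $n_k^{1/2}\le2^s\le r_kM/n_k$. Let $A_s=E_{n_k}$ for the largest $k$ that is active at $s$, and let $A_s=\varnothing$ if there is none. These sets satisfy the hypotheses of Proposition~\ref{Low}~ii). Since $n_{k+1}\ge2n_k$, the number $\#A_s$ is at least half the sum of the $n_k$ over all $k$ active at $s$. By \eqref{d3} and $n_k\ge4$, the index $k$ is active at no fewer than
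\[
\log_2(r_kM/n_k^{3/2})-1\ge\log_2(M/M_k)-1
\]
values of $s$. Therefore
\[
\sum_kn_k\log_+\frac M{M_k}\le2\sum_s\#A_s+\sum_{k:M_k\le M}n_k\lesssim_C\Delta_C(N)+F(M)\lesssim_C\Delta_C(N).
\]

\noindent\emph{The third term.} For integers $s\in[T/4,T/2]$, let $A_s=\{\theta_j:t_j\le T/4\}$, and let the other $A_s$ be empty. The indices involved satisfy $j\le t_j\le s$, so $A_s$ is $4^{-s}$-separated. Each of its points has mass at least $2^{-T/4}\ge2^s/M$. There are at least $T/8$ such integers $s$, and $\#A_s=\lfloor\eta(T/4)\rfloor\ge\eta(T)/8$. Proposition~\ref{Low}~ii) gives $\Delta_C(N)\gtrsim_CT\eta(T)$.

\subsection{Upper bound}

For a finite measure $\nu$ on $\A$ and a real $M\ge1$, put
\[
U_\nu(M)=M^4\sum_{\bm\in\Z^2\setminus\{\mathbf0\}}W_\nu(M\bm).
\]
By \eqref{scal}, $U_\nu$ is non-decreasing. Moreover, restricting the sum to primitive vectors $\bm$ (those with coprime coordinates) changes it by a factor of at most $\sum_{b\ge1}b^{-2}$.

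Let $L$ be a positive integer and let $\cP$ be the grid $L^{-1}\Z^2/\Z^2$. Then $S_\cP$ equals $L^2$ on $L\Z^2$ and vanishes elsewhere, so $\D_2(\cP,C)\lesssim_CU_\mu(L)$. By Lagrange's theorem, $N$ is a sum of at most four positive squares. Take the union of the corresponding grids, with multiplicity. Its discrepancy is the sum of theirs, and therefore
\begin{equation}\label{grid}
\Delta_C(N)\lesssim_CU_\mu(N^{1/2}).
\end{equation}

The lacunarity in \eqref{mu} lets us treat its summands separately. On a given arc $I(\theta,\psi)$, \eqref{sig} shows that each non-zero number $r_k\sigma_{n_k}(I(\theta,\psi))$ is comparable to $r_k(\min\{1,\psi\}+1/n_k)$. The latter decreases geometrically in $k$, and the masses $2^{-t_j}$ decrease geometrically in $j$. Hence $\mu(I(\theta,\psi))$ is at most an absolute constant times the largest single summand of \eqref{mu} on that arc. It follows that $\Gamma_\mu$ is at most a constant times the supremum of the functions $\Gamma$ of the summands. Consequently,
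\begin{equation}\label{split}
U_\mu(M)\lesssim\sum_kU_{r_k\sigma_{n_k}}(M)+\sum_jU_{2^{-t_j}\mu_{\rm D}(\theta_j)}(M).
\end{equation}

We begin with one side. We use the elementary bound
\begin{equation}\label{Farey}
\|\arg\bm-\arg\bm'\|\ge\frac{|\det(\bm,\bm')|}{|\bm||\bm'|}\ge\frac1{|\bm||\bm'|},
\end{equation}
valid for non-parallel integer vectors.

\begin{lem}\label{Side}
Let $a,c>0$ and $\theta\in\A$. Let $Z$ be a set of primitive vectors such that $\|\theta-\arg\bm\|\ge c|\bm|^{-2}$ for all $\bm\in Z$. Then
\[
\sum_{\bm\in Z}|\bm|^{-2}\min\Big\{a,\frac1{|\bm|\,\|\theta-\arg\bm\|}\Big\}^2\lesssim_c\log(1+a).
\]
\end{lem}
\begin{proof}
Consider the vectors of $Z$ with $\rho\le|\bm|<2\rho$, where $\rho\in\{1,2,4,\dots\}$. Each direction occurs at most twice. Distinct directions are $(2\rho)^{-2}$-separated by \eqref{Farey}, and all are at distance at least $c(2\rho)^{-2}$ from $\theta$. So, if we order these vectors by $\|\theta-\arg\bm\|$, the $i$-th has $\|\theta-\arg\bm\|\gtrsim_ci/\rho^2$. Their contribution is
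\[
\lesssim_c\rho^{-2}\sum_{i\ge1}\min\{a,\rho/i\}^2\lesssim\min\{a/\rho,1\}.
\]
Summing over $\rho$ gives the claim.
\end{proof}

Next we treat a polygon with normals $E_n$.

\begin{lem}\label{Block}
Let $n\ge4$, $r>0$, $M\ge1$ and $x=rM$. Then, with an absolute constant,
\[
U_{r\sigma_n}(M)\lesssim\min\{x,n^2\}+n\log_+(x/n^2).
\]
\end{lem}
\begin{proof}
Write $\nu=r\sigma_n$. For primitive $\bm$, let $d=d(\bm)$ be the distance from $\arg\bm$ to $E_n$. The measure $\nu(I(\arg\bm,\psi))$ vanishes for $\psi<d$, and it is always $\lesssim r\psi+r/n$. Hence
\[
\Gamma_\nu(\arg\bm,\lambda)\lesssim\sqrt{r\lambda}+\min\{r/n,\lambda/d\}\quad\text{and}\quad\Gamma_\nu(\arg\bm,\lambda)\le\lambda/d.
\]
Put $V(\bm)=|\bm|^{-2}\min\{x/n,1/(|\bm|d)\}^2$. With $\lambda=1/(M|\bm|)$, the two bounds become
\[
M^4W_\nu(M\bm)\lesssim x|\bm|^{-3}+V(\bm)\quad\text{and}\quad M^4W_\nu(M\bm)\le|\bm|^{-4}d^{-2}.
\]
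If $x>n^2$, then $x|\bm|^{-3}\le|\bm|^{-2}(x/n)^2$, so together they give $M^4W_\nu(M\bm)\lesssim V(\bm)$. If $x\le n^2$, we simply sum the first bound. In both cases,
\[
U_\nu(M)\lesssim\min\{x,n^2\}+\sum_{\bm\text{ primitive}}V(\bm).
\]
For $|\bm|^2\le n$, \eqref{En} gives $d\ge1/(100n)$. Therefore
\[
V(\bm)\lesssim|\bm|^{-2}\min\{x/n,n/|\bm|\}^2\le\min\{x|\bm|^{-3},n^2|\bm|^{-4}\},
\]
and these vectors contribute $\lesssim\min\{x,n^2\}$.

For $|\bm|^2>n$, \eqref{En} allows us to apply Lemma~\ref{Side} to each $\theta\in E_n$, with $a=x/n$ and $c=1/100$. These vectors contribute $\lesssim n\log(1+x/n)$. This last quantity is always at most $x$. If $x>n^2$, it is also at most $n\log(2n)+n\log(x/n^2)$, and $n\log(2n)\le n^2$.
\end{proof}

By Lemma~\ref{Block}, \eqref{d1} and \eqref{d3},
\[
\sum_kU_{r_k\sigma_{n_k}}(M)\lesssim F(M)+\sum_kn_k\log_+\frac M{M_k}.
\]
For a single atom, $\Gamma_{\ell\mu_{\rm D}(\theta)}(\phi,\lambda)=\min\{\ell,\lambda/\|\theta-\phi\|\}$. So Lemma~\ref{Side} with $a=2^{-t_j}M$, together with \eqref{thj} and $t_{j+1}\ge t_j+1$, gives
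\[
\sum_jU_{2^{-t_j}\mu_{\rm D}(\theta_j)}(M)\lesssim\sum_j\log(1+2^{T-t_j})\lesssim T\eta(T)+1\lesssim T\eta(T).
\]
Inserting these bounds in \eqref{split} and \eqref{grid} proves the upper bound in \eqref{goal}. This completes the proof of Theorem~\ref{main1}.\hfill$\square$

\subsection{Single orders and oscillations}

\begin{proof}[Proof of Corollary~\ref{cor}]
Necessity is the first assertion of Theorem~\ref{main3}, which is proved in Section~\ref{S3}. For sufficiency, assume the two bounds on $g$.

If $g(t)/t^{1/2}$ is eventually non-decreasing, then $g(N)\approx_gN^{1/2}$. If $g(t)/\log t$ is eventually non-increasing, then $g(N)\approx_g\log N$. These cases are covered by Theorems~\ref{BT} and~\ref{BC}.

Otherwise, for large $t_0$, the first quotient is non-increasing and the second is non-decreasing on $[t_0,\infty)$. If $g(t)/\log^2t$ is eventually non-decreasing, apply \eqref{high} to $f(t)=g(\max\{t,t_0\})$. If it is eventually non-increasing, apply Theorem~\ref{main1} with $f\equiv1$ and $\eta(t)=g(e^{t'})/t'$, where $t'=\max\{t,\log t_0\}$.
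\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We build a continuous function $f$ with $f(1)=1$ out of pieces of the form $ct^a$ with $a\in[0,1/2]$. Such a function satisfies the hypotheses of Theorem~\ref{main1}, and $1\le f(t)\le t^{1/2}$. With $\eta\equiv1$, the resulting body has
\begin{equation}\label{sand}
f(N)+\log N\lesssim_C\Delta_C(N)\lesssim_Cf(N)+\sqrt{f(N)}\log N.
\end{equation}
Suppose that $f$ is defined on $[1,b]$, where $b=1$ at the first step. We extend it and choose $N_i>b$ as follows.
\begin{itemize}
\item Let $0<\alpha_i<1/2$. Continue with the constant $f(b)$ if $f(b)\ge b^{\alpha_i}$, and with $f(b)(t/b)^{1/2}$ otherwise. The graph meets that of $t^{\alpha_i}$; from there on, set $f(t)=t^{\alpha_i}$. Choose $N_i$ beyond the meeting point, with $\log^2N\le N^{\alpha_i}$ for all $N\ge N_i$.
\item Let $\alpha_i=0$. Continue with the constant $f(b)$. Choose $N_i$ with $\omega(N)\ge f(b)$ for all $N\ge N_i$.
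\item Let $\alpha_i=1/2$. Continue with $f(b)(t/b)^{1/2}$. Choose $N_i$ with $\omega(N)\ge b^{1/2}/f(b)$ for all $N\ge N_i$.
\end{itemize}
In each case, stop at $Q(N_i)$, which is the next value of $b$. The claims follow from \eqref{sand}.
\end{proof}

\begin{rem}
To recover Theorem~\ref{Ber}, now for arbitrary exponents in $[0,1/2]$, apply Theorem~\ref{main2} to a sequence in which each $\alpha_i$ recurs infinitely often. Take $Q(N)=2N$ and $\omega(N)=\log\log(N+16)$. For each $i$ in turn, select a window with exponent $\alpha_i$ so far out that it is longer than $q_i$ and that $H_i(N)^{\varepsilon_i}$ absorbs both $\omega$ and the constants.
\end{rem}

\begin{rem}
The body obtained from $f(t)=t^\alpha$, with $0<\alpha<1/2$, is as smooth as its discrepancy permits. Here $M_{k+1}/M_k$ is constant, so $n_{k+1}\approx_\alpha n_k$ and $r_k\approx_\alpha n_k^{2-1/\alpha}$. For $\psi\le1$, apply \eqref{sig} to the first $n_k\ge\pi/\psi$. This gives $\mu(I(\theta,\psi))\gtrsim_\alpha\psi^{(1-\alpha)/\alpha}$ for every $\theta$. As $C$ is centrally symmetric, it follows that $\partial C$ is $\mathcal{C}^{1,\beta}$ with $\beta=\alpha/(1-\alpha)$. On the other hand, \cite[Thms.~11 and~15]{BT} give $\Delta_C(N)\gtrsim_CN^{\beta/(1+\beta)}$ for all bodies with a $\mathcal{C}^{1,\beta}$ boundary. Since $\beta/(1+\beta)=\alpha$, that bound is sharp for every $\beta\in(0,1)$.
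\end{rem}

\section{The discrepancy of an arbitrary convex body}\label{S3}

In this section $C$ is any planar convex body, and $\mu=\mu_C$. We first show how to transfer a point set with arbitrary periods to the torus. Cutting along a square would introduce new normal directions, so we cut along copies of $\partial C$.

\begin{lem}\label{Cut}
Let $\Lambda\subset\R^2$ be a lattice with dual $\Lambda^*$. Let $X$ be a $\Lambda$-periodic configuration whose density is the integer $N$. Put $c(\bxi)=(\det\Lambda)^{-1}\sum_{\bx\in X/\Lambda}e^{2\pi i\bx\cdot\bxi}$. Then
\[
\Delta_C(N)\lesssim_C\Sigma,\quad\text{where}\quad\Sigma=\sum_{\bxi\in\Lambda^*\setminus\{\mathbf0\}}|c(\bxi)|^2W_\mu(\bxi).
\]
\end{lem}
\begin{proof}
Fix homothetic copies $C_1,\dots,C_q$ of $C$, with ratio at most $1$ and diameter less than $1$, whose projections cover $\T^2$. Define $\Omega$ by
\[
\one_\Omega=\sum_{j=1}^q\one_{C_j}\prod_{i<j}\big(1-\mathfrak{P}\{\one_{C_i}\}\big).
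\]
The periodization of this function is $1-\prod_i(1-\mathfrak{P}\{\one_{C_i}\})=1$. So $\Omega$ is a fundamental domain for $\Z^2$.

Let $h$ be either $\one_\Omega$ or $h_{\btau,\delta}=\one_\Omega\,\mathfrak{P}\{\one_{\btau+\delta C}\}$, where $\delta\in(0,1]$. Expanding the products, we write $h$ as a signed sum of $O_C(1)$ indicators of convex sets $B$. Each $B$ is an intersection of $O_C(1)$ homothetic copies of $C$ with ratio at most $1$. If $|B|>0$, then $\partial B$ is covered by the boundaries of these copies, and the normals agree almost everywhere. Hence $\mu_B\lesssim_C\mu$. Lemma~\ref{Four}~i) now gives $|\widehat h|^2\lesssim_CW_\mu$, uniformly in $\btau$ and $\delta$.

The function $\by\mapsto\sum_{\bx\in X}h(\bx+\by)$ is $\Lambda$-periodic, with Fourier coefficients $c(\bxi)\widehat h(\bxi)$. Its mean is $N\int h$, and its variance is $\lesssim_C\Sigma$. Note that $|\Omega|=1$ and $\int h_{\btau,\delta}=|\delta C|$. Let $\cP_\by$ be the projection of $(X+\by)\cap\Omega$ to $\T^2$. By Fubini's theorem, some $\by$ satisfies
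\[
(\#\cP_\by-N)^2+\int_0^1\!\int_{\T^2}\Big|\sum_{\bp\in\cP_\by}\mathfrak{P}\{\one_{\btau+\delta C}\}(\bp)-N|\delta C|\Big|^2\de\btau\de\delta\lesssim_C\Sigma.
\]
Add or delete $|\#\cP_\by-N|$ points to obtain exactly $N$. Each of them changes the inner sum by $O_C(1)$, so the new configuration has \textit{h.q.d.} $\lesssim_C\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
i) Let $N$ and $N'$ be in either order, let $\#\cP=N$, and put $t=(N'/N)^{1/2}$. The configuration $X=t^{-1}(\cP+\Z^2)$ has density $N'$, with $\Lambda^*=t\Z^2$ and $c(t\bm)=t^2S_\cP(\bm)$. By Lemma~\ref{Cut}, \eqref{scal} and Lemma~\ref{Four},
\[
\Delta_C(N')\lesssim_C\sum_{\bm\ne\mathbf0}t^4W_\mu(t\bm)|S_\cP(\bm)|^2\lesssim_C\max\{1,t^2\}\,\D_2(\cP,C).
\]
Taking the infimum over $\cP$ gives both inequalities.

ii) Suppose that the support of $\mu$ has at least $q$ points. Choose $q$ disjoint closed arcs of positive measure. Each is covered by $O(4^s)$ arcs $I(\theta,4^{-s})$ whose centres belong to it. So each contains a $\theta$ with $\mu(I(\theta,4^{-s}))\ge c4^{-s}$, where $c>0$ does not depend on $s$. For $s$ at least some $s_0$, these $q$ directions are $4^{-s}$-separated. They form an admissible set $A_s$ in Proposition~\ref{Low}~ii) as long as $8^s\le cN^{1/2}$. Hence
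\[
\liminf_{N\to\infty}\frac{\Delta_C(N)}{\log N}\gtrsim_Cq,
\]
with a constant independent of $q$. The case $q=1$ and \eqref{one} give the general lower bound. If $C$ is not a polygon, the support of $\mu$ is infinite and $q$ is arbitrary.

iii) If $\mu\ge c\de\theta$, the choice $\psi=\lambda^{1/2}$ gives $\Gamma_\mu(\theta,\lambda)\gtrsim_c\lambda^{1/2}$ for $\lambda\le1$. Proposition~\ref{Low}~i) then gives $\Delta_C(N)\gtrsim_CN^{1/2}$.

For the upper bounds we use a theorem of Podkorytov~\cite{Po}: every planar convex body satisfies $\int_0^{2\pi}|\widehat{\one}_C(\rho\bu(\theta))|^2\de\theta\lesssim_C\rho^{-3}$ for $\rho>0$. Averaging over dilations and using Lemma~\ref{Four}~ii), we get $\int_\A\Gamma_\mu(\theta,\lambda)^2\de\theta\lesssim_C\lambda$ for $\lambda\le1$. Let $\bu,\mathbf{v}$ be orthonormal and let $|y|\ge1$. The substitution $x=|y|\tan\phi$ and the monotonicity of $\Gamma_\mu$ in $\lambda$ give
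\begin{equation}\label{line}
\int_\R W_\mu(x\bu+y\mathbf{v})\de x\le\frac1{|y|}\int_\A\Gamma_\mu(\theta,1/|y|)^2\de\theta\lesssim_Cy^{-2}.
\end{equation}

For almost every $\theta$, the limit $\kappa(\theta)=\lim_{\psi\to0}\mu(I(\theta,\psi))/\psi$ exists and is finite. It equals twice the density of the absolutely continuous part of $\mu$. Fix such a direction $\theta_0$ and a number $\varepsilon>\kappa(\theta_0)$, and take $\bu=\bu(\theta_0)$. By \eqref{max} with $\psi=(\lambda/\varepsilon)^{1/2}$, we have $W_\mu(x\bu)\le\varepsilon|x|^{-3}$ for large $|x|$.

Put $L=\varepsilon^{-1/4}$ and $M=N^{1/2}$. For $z\in[0,1]$, let $\Lambda_z$ be the lattice whose dual is
\[
\Lambda_z^*=\big\{ML^{-1}(a+bz)\,\bu+MLb\,\mathbf{v}:a,b\in\Z\big\}.
\]
It has density $N$, and Lemma~\ref{Cut} applies to $X=\Lambda_z$ with $c(\bxi)=N$. Let $N$ be large. The terms with $b=0$ contribute $\lesssim\varepsilon L^3M$ to $\Sigma$. By \eqref{line}, the mean over $z$ of the remaining terms is
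\[
N^2\sum_{b\ne0}\frac LM\int_\R W_\mu(x\bu+MLb\,\mathbf{v})\de x\lesssim_C\frac ML.
\]
Choosing a suitable $z$, we conclude that
\[
\limsup_{N\to\infty}\Delta_C(N)/N^{1/2}\lesssim_C\varepsilon^{1/4}.
\]
This proves the general upper bound. If $\mu\ge c\de\theta$ fails for every $c>0$, then $\kappa$ has essential infimum zero, and $\varepsilon$ may be taken arbitrarily small.
\end{proof}

\appendix
\section{Auxiliary results}

Let $K_C(\theta,\lambda)$ be the chord of $C$ on which $\bx\cdot\bu(\theta)$ exceeds its minimum over $C$ by $\lambda$. Let $\gamma_C(\theta,\lambda)$ be the larger of the lengths of $K_C(\theta,\lambda)$ and $K_C(\theta+\pi,\lambda)$. We need the following result, which is due to Podkorytov and to Brandolini and Travaglini~\cite[Lem.~23]{BT}. It is stated in this form in \cite[Lem.~3.3]{Be1}.

\begin{lem}\label{Chord}
For every planar convex body $C$ there is $\rho_C$ such that, for all $\theta$ and all $\rho\ge\rho_C$,
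\[
w_C(\rho\bu(\theta))\approx\rho^{-2}\gamma_C(\theta,1/\rho)^2.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{Four}]
Write $\mu=\mu_C$, $\bxi=\rho\bu(\theta)$ and $\lambda=1/\rho$. Use orthonormal coordinates $(x,y)$ with $y=\bx\cdot\bu(\theta)$.

i) Green's formula gives
\[
|\widehat{\one}_C(\bxi)|=\frac1{2\pi\rho}\Big|\oint_{\partial C}e^{-2\pi i\rho y}\de x\Big|.
\]
Let $\psi>0$. The part of $\partial C$ with normal in $I(\theta,\psi)$ contributes at most $\mu(I(\theta,\psi))$ to the integral. Up to a null set, the rest consists of at most two graphs $x=h(y)$, with $h'$ monotone and $|h'|\le\cot\psi\le1/\psi$. Integration by parts bounds the integral over each of them by $O(\lambda/\psi)$. Now let $L>\Gamma_\mu(\theta,\lambda)$ and choose $\psi=\lambda/L$. The definition of $\Gamma_\mu$ forces $\mu(I(\theta,\psi))<L$. Hence $|\widehat{\one}_C(\bxi)|\lesssim L/\rho$, and we let $L$ decrease to $\Gamma_\mu(\theta,\lambda)$.

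ii) The upper bound follows from i), since $\mu_{\delta C}=\delta\mu\le\mu$ for $\delta\le1$.

For the lower bound, note that $w_C$ is continuous. It is also positive, because $\widehat{\one}_C(\delta\bxi)\to|C|$ as $\delta\to0$. Since $W_\mu\le\mu(\A)^2$ for $\rho\ge1$, any bounded range of $\rho$ may be ignored. By Lemma~\ref{Chord}, it remains to show that $\Gamma_\mu(\theta,\lambda)\lesssim_C\gamma_C(\theta,\lambda)$ for small $\lambda$.

Let $C$ have diameter $d$ and contain the disc with centre $\mathbf{o}$ and radius $r$, and let $\lambda\le r$. Consider the cap cut off by $K=K_C(\theta,\lambda)$. The parallel chord through $\mathbf{o}$ has length at least $2r$, so concavity of the chord length gives $|K|\ge2r\lambda/d$. From any point of the cap, the segment towards $\mathbf{o}$ reaches $K$ within distance $d\lambda/r$. Thus the diameter of the cap, and with it its perimeter, is $\lesssim_C|K|$. The same holds for the opposite cap.

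Now fix $\psi>0$. Up to a null set, the part of $\partial C$ with normal in $I(\theta,\psi)$ consists of two possibly degenerate arcs. One passes through a minimum point of $y$ and the other through a maximum point. Along both, the derivative of $y$ with respect to arc length is at most $\psi$ in modulus. The longer arc has length at least $\mu(I(\theta,\psi))/2$. It therefore has a subarc of length $\min\{\mu(I(\theta,\psi))/2,\lambda/\psi\}$ that contains the extreme point, and this subarc lies in one of the two caps. So $\min\{\mu(I(\theta,\psi)),\lambda/\psi\}\lesssim_C\gamma_C(\theta,\lambda)$, as required.
\end{proof}

The next argument is the classical nested-interval construction of badly approximable numbers, as in Schmidt's game~\cite{Sc}.

\begin{proof}[Proof of Lemma~\ref{Dio}]
We define closed arcs $J=J_0\supset J_1\supset\cdots$ with $|J_k|=5^{-k}\varepsilon$. By \eqref{Farey}, the arc $J_k$ contains at most one direction $\arg\bm$ with $|\bm|^2\le1/(2|J_k|)$. Either the second or the fourth fifth of $J_k$ is at distance at least $|J_k|/10$ from that direction; call it $J_{k+1}$. It is also at distance at least $|J_k|/5$ from the complement of $J_k$. Hence the common point $\theta$ of the arcs satisfies
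\[
\|\theta-\arg\bm\|\ge|J_k|/10\quad\text{whenever}\quad|J_k|\le\frac1{2|\bm|^2}.
\]
For a given $\bm$, the least such $k$ has $|J_k|\ge\min\{\varepsilon,|\bm|^{-2}/10\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Disc}]
Given $M_k$, let $M_{k+1}$ be the least $M$ such that
\[
F(M)\ge16F(M_k)\quad\text{and}\quad F(M)/M\le r_k/16,
\]
and stop if there is none. The conditions on $n_k$ and $r_k$ follow, and $M_{k+1}\ge256M_k$.

By continuity, one of the two inequalities is an equality at $M_{k+1}$. If it is the first, call the interval $[M_k,M_{k+1})$ \emph{flat}; on it, $F\le16F(M_k)$. Otherwise call it \emph{steep}; then $r_{k+1}=r_k/16$, and $r_{k+1}M\le F(M)\le16r_{k+1}M$ on the interval. If the process stops at $M_k$, then $F<16F(M_k)$ everywhere, because $F(M)/M\to0$. In that case $[M_k,\infty)$ counts as flat, and we set $M_{k+1}=\infty$ and $r_{k+1}=0$.

Let $M\in[M_k,M_{k+1})$. Summing two geometric series, we get
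\[
\sum_j\min\{r_jM,n_j^2\}\lesssim n_k^2+r_{k+1}M\lesssim F(M).
\]
If the interval is flat, the term $j=k$ is at least $F(M_k)\ge F(M)/16$. If it is steep, the term $j=k+1$ equals $r_{k+1}M\ge F(M)/16$. This proves \eqref{d1}.

For \eqref{d2}, write
\[
\sum_jn_j\log_+\frac M{M_j}=\int_1^M\sum_{j:M_j\le t}n_j\,\frac{\mathrm{d}t}t.
\]
The inner sum is $\lesssim\sqrt{F(t)}$ for all $t$, and it is $\approx\sqrt{F(t)}$ on flat intervals. On a steep interval $[M_j,M_{j+1})$, the function $F$ is comparable to a linear one. So the part of this interval below $M$ contributes $\lesssim F(\min\{M,M_{j+1}\})^{1/2}$ to $\int_1^M\sqrt{F(t)}\de t/t$. The values $F(M_j)$ grow geometrically, so these contributions add up to $\lesssim F(M)^{1/2}\le F(M)$.
\end{proof}

\end{document}
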